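\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\underline{p}}

\title{Nonuniqueness of radial bound states of Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study radial solutions with a prescribed number of zeros of
\[
-\Delta u+u=(I_2\ast|u|^p)|u|^{p-2}u+\lambda|u|^{q-2}u\quad\text{in }\R^N,
\]
where $N\ge3$ and $I_2$ is the Newtonian potential. For $\lambda=0$ the positive solution is unique, and for the local power equation uniqueness holds in every nodal class. We show that the latter property fails for the Choquard equation. If $\frac{N+2}{N}<p<\frac{N+1}{N-1}$, there are at least $k^{c\log k}$ radial solutions with exactly $k$ zeros for all large $k$. This holds for every $\lambda\in\R$ and $q>2$, and in $\R^3$ it covers all admissible exponents $p<2$. If $N\ge7$, $\lambda=0$ and $p$ is close to the lower critical exponent $\frac{N+2}{N}$, uniqueness fails for every $k\ge1$. At the lower critical exponent itself we obtain at least $k^c$ solutions with $k$ zeros for large $k$, whenever $\lambda>0$ and $2<q<2+\frac2N$.
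\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with radial solutions of the Choquard equation
\begin{equation}\label{eq}
-\Delta u+u=(I_\alpha\ast|u|^p)|u|^{p-2}u+\lambda|u|^{q-2}u\quad\text{in }\R^N,
\end{equation}
where $N\ge3$, $q>2$, $\lambda\in\R$, and $I_\alpha$ is the Riesz potential of order $\alpha\in(0,N)$. We write $\pl=\frac{N+\alpha}{N}$ and $\bar p=\frac{N+\alpha}{N-2}$ for the lower and upper critical exponents. By a \emph{$k$-node solution} we mean a radial solution $u\in H^1(\R^N)\cap C^2(\R^N)$ with $u(0)>0$ which has exactly $k$ zeros in $0<r<\infty$, all simple. The number of $k$-node solutions of \eqref{eq} is denoted by $\mathcal N_k$.

For local scalar field equations, Berestycki and Lions \cite{BL} conjectured in 1983 that, at least for some classes of nonlinearities, the number of nodes determines a radial solution. For the pure power, the case $k=0$ is due to Kwong \cite{Kw} and the remaining cases to Tang \cite{T}.

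\smallskip
\noindent\textbf{Theorem A1.} {\it If $2<q<\frac{2N}{N-2}$, then $-\Delta u+u=|u|^{q-2}u$ has exactly one $k$-node solution for each $k\ge0$.}
\smallskip

For \eqref{eq} with $\lambda=0$, Moroz and Van Schaftingen \cite{MVS} proved that groundstates exist precisely when $\pl<p<\bar p$. The uniqueness problem goes back to Lieb \cite{Lieb}. It was settled in recent preprints of Fan, Li and Zhang \cite{FLZ}, Xia, Zhang and Zhang \cite{XZZ}, and Ma \cite{Ma}.

\smallskip
\noindent\textbf{Theorem A2.} {\it If $\lambda=0$ and $\pl<p<\bar p$, then \eqref{eq} has exactly one positive solution in $H^1(\R^N)$ up to translations. In particular $\mathcal N_0=1$.}
\smallskip

Less is known for $k\ge1$. Solutions with any prescribed number of nodes were found for $\alpha=p=2$ in \cite{TM,CSV}, and for $N=3$, $\alpha=2$, $\frac52<p<5$ in \cite{HYY}. Minimax methods give infinitely many radial solutions in the subcritical range \cite{CGT}, without counting their zeros. For $p<2$ even minimization on the nodal Nehari set degenerates \cite{GVS}.

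For $\lambda>0$, Li and Ma \cite{LM} obtained positive groundstates at the critical exponents. Their results include the case $p=\pl$, $q<2+\frac4N$, treated also in \cite{VSX}. Ma \cite{Ma} showed that a small Sobolev critical term can create further positive solutions, including bubble towers of any length when $N\ge7$.

Theorems A1 and A2 raise the question whether the number of nodes also determines the excited states of the Choquard equation. We show that it does not, already for the Newtonian potential and without any local term. From now on $\alpha=2$, so that $\pl=\frac{N+2}{N}$.

\begin{theorem}\label{t1}
Let $N\ge3$, $\frac{N+2}{N}<p<\frac{N+1}{N-1}$, $q>2$ and $\lambda\in\R$. There are constants $C>1$ and $B>C^4$ with the following property. For every $m\ge1$ and all integers
\[
k_1\ge B,\qquad k_{i+1}\ge Bk_i\quad(1\le i<m),
\]
equation \eqref{eq} has a $(k_1+\dots+k_m)$-node solution with exactly $k_i$ zeros in $[k_i/C,Ck_i]$ for each $i$. Consequently, there is $c>0$ such that
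\[
\mathcal N_k\ge k^{c\log k}\quad\text{for all large }k.
\]
\end{theorem}

\textbf{Remark 1.} For $N=3$ the range is $\frac53<p<2$, that is, all exponents between the lower critical one and that of the Choquard--Pekar equation.

\textbf{Remark 2.} The local term may have either sign and may be critical or supercritical. For $q=\frac{2N}{N-2}$ and the present values of $p$, the existence result in \cite{LM} requires the nonlocal term to have a large coefficient. After multiplying $u$ by a constant, Theorem \ref{t1} gives infinitely many solutions for every positive coefficient.

In high dimensions, uniqueness can fail in every nodal class except the one covered by Theorem A2.

\begin{theorem}\label{t2}
Let $N\ge7$ and $\lambda=0$. There is $\delta_0>0$ such that, if $\pl<p<\pl+\delta_0$, then $\mathcal N_k\ge2$ for every $k\ge1$.
\end{theorem}

The last result concerns the lower critical problem of \cite{LM,VSX}.

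\begin{theorem}\label{t3}
Let $N\ge3$, $p=\pl$, $2<q<2+\frac2N$ and $\lambda>0$. There is $c>0$ such that $\mathcal N_k\ge k^c$ for all large $k$.
\end{theorem}

\textbf{Remark 3.} The proofs use $\alpha=2$. We make no claim about other Riesz potentials or about $p\ge\frac{N+1}{N-1}$.

\medskip
We now describe the method. Put $V=I_2\ast|u|^p$. If $p<2$ and $V$ is small and slowly varying, the equation for $u$ is bistable, with stable states close to $\pm V^{1/(2-p)}$. Away from the zeros of $u$, the potential therefore nearly solves the Lane--Emden equation $-\Delta V=V^{p/(2-p)}$. This equation is supercritical for $p>\pl$, and its regular solutions decay too slowly to have finite energy. A cluster of $k$ zeros at radii of order $k$ lowers the source term, and we show that this can restore fast decay. Clusters of very different sizes interact weakly, so they can be superposed.

Matching one-signed pieces at their zeros is an idea of Nehari \cite{Ne}. Clusters of layers and adiabatic profiles for local equations with prescribed coefficients are studied in \cite{NT,FMT}. Here the coefficient is an unknown, which causes two difficulties: (a) we must show that the averaged problem oscillates in a single annulus, and (b) we do not know that its solutions are nondegenerate. The first is resolved by an inequality for the period function. The second is avoided by a fixed point argument that uses only sign conditions.

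Section 2 treats the averaged equation. In Section 3 we construct approximate solutions and find their limits. Section 4 contains the proofs of Theorems \ref{t1}--\ref{t3}.

\smallskip
\textbf{Basic notations}: Radial functions are identified with their profiles. For $\pl\le p<2$ we put
\[
d=N-2,\quad s=\frac p{2-p},\quad \sigma=\frac2{s-1},\quad x_*=\frac{N-1}{s+1},\quad \theta(\xi)=\min\{1,\xi^{-d}\}.
\]
Then $\sigma s=\sigma+2$, $ds\ge N+2$ and $\sigma\le d/2$, and the two inequalities are strict for $p>\pl$. We write $a\asymp b$ if $a/b$ lies between two positive constants.

\section{The averaged equation}

Let $g(v)=|v|^{p-2}v-v$, $\Phi(v)=\frac1p|v|^p-\frac12v^2$ and $H_*=\Phi(1)=\frac1p-\frac12$. For $0<H<H_*$, the equation
\begin{equation}\label{osc}
v''+g(v)=0
\end{equation}
has a periodic orbit in $|v|<1$ with energy $\frac12v'^2+\Phi(v)=H$. Let $T(H)$ be its period and $\langle\cdot\rangle$ the mean over a period. Set
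\[
K(H)=\langle v'^2\rangle=\langle vg(v)\rangle,\qquad P(H)=\langle|v|^p\rangle,\qquad S(H)=T(H)K(H).
\]
The action $S$ satisfies $S'=T$, and $H=K+H_*P$. The functions $K,P,S$ extend continuously to $[0,H_*]$. They vanish at $0$, and $K(H_*)=0$, $P(H_*)=1$. Define a continuous function $h:\R\to(0,1]$ by
\[
h(w)=1\quad(w\le0),\qquad h(w)=P\big(S^{-1}(e^{-w}S(H_*))\big)\quad(w>0).
\]

\begin{lemma}\label{period}
For $w>0$ we have $h'(w)\le-(p-1)h(w)$.
\end{lemma}

\begin{proof}
From $K=S/T$ we get $H_*P'=1-K'=KT'/T$. Hence
\[
-\frac{h'}h=\frac{d\log P}{d\log S}=\frac{K^2T'}{H_*PT}.
\]
Let $a\in(0,1)$ be the amplitude of the orbit and $z=a^{p-2}>1$. For $0<\tau<1$ put
\[
\phi=\tfrac2p(1-\tau^p),\qquad\psi=1-\tau^2,\qquad\mu=\Big(\frac{z-1}{z-\psi/\phi}\Big)^{1/2}.
\]
Since $\psi'/\phi'=\tau^{2-p}$, the quotient $\psi/\phi$ increases to $1$. Thus $\mu$ is increasing and $0<\mu\le1$. At $|v|=a\tau$ we have $v'^2=a^2(z\phi-\psi)=a^2(z-1)\phi/\mu^2$.

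Let $\E$ be the mean with respect to $\phi^{-1/2}d\tau$ on $(0,1)$. Using $T=4\int_0^1(z\phi-\psi)^{-1/2}d\tau$ and $\frac{dz}{dH}=-\frac{(2-p)z}{a^2(z-1)}$, we find
\[
K=a^2(z-1)\frac{\E[\phi/\mu]}{\E\mu},\quad P=a^2z\frac{\E[\tau^p\mu]}{\E\mu},\quad
\frac{T'}T=\frac{(2-p)z}{2a^2(z-1)^2}\frac{\E[\mu^3]}{\E\mu}.
\]
Both $\phi$ and $1/\mu$ decrease. The inequalities of Chebyshev and Jensen give $\E[\phi/\mu]\ge\E\phi/\E\mu$ and $\E[\mu^3]\ge(\E\mu)^3$. Therefore
\[
-\frac{h'}h=p\,\frac{\E[\phi/\mu]^2\,\E[\mu^3]}{(\E\mu)^2\,\E[\tau^p\mu]}\ge p\,\frac{(\E\phi)^2}{\E[\tau^p]}.
\]
An integration by parts shows that $\E\phi=\E[\tau^p]$, so both equal $\frac2{p+2}$. Finally, $\frac{2p}{p+2}>p-1$ for $p<2$.
\end{proof}

For a positive radial function $U(\xi)$ put
\[
\omega=\xi^{N-1}U^{s+1},\qquad x=-\xi U'/U,\qquad y=\xi^2U^{s-1}.
\]
Note that $\omega'$ has the sign of $x_*-x$. Let $Q$ be the regular radial solution of
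\begin{equation}\label{LE}
-\Delta U=U^s
\end{equation}
with $Q(0)=1$. For $\rho>0$, let $Q_\rho$ be equal to $Q$ on $[0,\rho]$ and be continued as a solution of the \emph{averaged equation}
\begin{equation}\label{av}
-\Delta U=U^sh(w),\qquad w=\log\big(\omega/\omega(\rho)\big).
\end{equation}
In the variable $t=\log\xi$ this becomes
\begin{equation}\label{sys}
\dot x=x(x-d)+yh(w),\qquad\dot y=(s-1)(\sigma-x)y,\qquad\dot w=(s+1)(x_*-x).
\end{equation}
The vector field is smooth for $w\ne0$. Near a point with $w=0$ and $x\ne x_*$ we may take $w$ as the independent variable. The resulting system is continuous in $w$ and Lipschitz in $(x,y)$. Hence orbits avoiding $\{w=0,\ x=x_*\}$ are unique and depend continuously on their data.

\begin{lemma}\label{prof}
Let $\pl<p<\frac{N+1}{N-1}$. There are $A\ge4$, $L\ge2$ with $L^2\ge A^{s+1}$, and $1/L\le\rho_-<\rho_+\le L/2$, such that for $\rho\in[\rho_-,\rho_+]$ the function $Q_\rho$ exists on $[0,2L]$ and has the following properties.

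(a) $4\theta/A\le Q_\rho\le A\theta/4$.

(b) $\omega'(\rho)>0$, and there is $\rho'\in(\rho,L)$ such that $w>0$ on $(\rho,\rho')$, $w(\rho')=0$, and $\omega'<0$ on $[\rho',2L]$.

(c) Let $U$ solve \eqref{LE} on $[2L,\infty)$ with $0<U\le A\theta$ and $U(2L)=Q_\rho(2L)$. Then $U'(2L)>Q_\rho'(2L)$ if $\rho=\rho_-$, and $U'(2L)<Q_\rho'(2L)$ if $\rho=\rho_+$.
\end{lemma}

\begin{proof}
The hypothesis gives $c_*:=2-(N-1)(p-1)=(s-1)(\sigma-x_*)>0$. Thus $0<x_*<\sigma<d/2$.

\emph{Step 1. The orbit of fast decay.} The point $(d,0)$ is a saddle of the planar system obtained by putting $h=1$ in \eqref{sys}. Positive solutions of \eqref{LE} with $U=O(\xi^{-d})$ at infinity correspond to the branch of its stable manifold in $y>0$, and they satisfy $U\asymp\xi^{-d}$. On this branch $x<d$, because $\dot x>0$ for $x\ge d$.

Along solutions of \eqref{LE}, the Poho\v{z}aev function
\[
\xi^dU^2\Big(\frac y{s+1}-\frac{x(d-x)}2\Big)
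\]
has derivative $(\frac N{s+1}-\frac d2)\omega<0$. So it is negative on $Q$ and positive on the stable branch. On the latter, $\dot x>\frac{s-1}2x(d-x)$ while $x>0$. The branch therefore contains a graph $y=\Gamma(x)$, $x_*\le x<d$. With $\Gamma(d)=0$, the function $\Gamma$ is continuous, and it is strictly decreasing on $[\sigma,d]$. Where $x_*\le x<d$, the orbit of $Q$ lies strictly below $\Gamma$.

Along $Q$ we have $\dot y\ge c_*y$ as long as $x\le x_*$. Since $\dot x\ge y-d^2/4$, there is a first radius $\rho_0$ at which $x=x_*$. At this radius $\dot x>0$. Otherwise $\dot x=0$ and $\ddot x=c_*y>0$, which is impossible at a first crossing.

\emph{Step 2. The exit point.} Let $\rho<\rho_0$ and $t_0=\log\rho$. Let $\mathcal S$ be the set of those $\rho$ for which $x$ reaches $x_*$ along $Q_\rho$, at a first time $t_1>t_0$. Then $w(t_1)>0$. Put $Y=yh(w)$. By Lemma \ref{period},
\[
\dot Y/Y=c_*+(s+1)(x-x_*)\big(-h'/h-(p-1)\big)\ge c_*\quad\text{if }w>0,\ x\ge x_*.
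\]
Also $\ddot x=(2x-d)\dot x+\dot Y$. As in Step 1, $\dot x(t_1)>0$, so $\mathcal S$ is open. Moreover, $\dot x$ stays positive up to and including the first time $t_2>t_1$ at which $w=0$ or $x=d$. This time is finite, and it depends continuously on $\rho$ because both crossings are transversal. So
\[
\zeta(\rho)=y(t_2)-\Gamma(x(t_2))
\]
is continuous on $\mathcal S$.

Since $h$ is continuous and $\dot x>0$ at $\rho_0$, every $\rho<\rho_0$ close to $\rho_0$ belongs to $\mathcal S$, and $t_2-t_0\to0$ as $\rho\uparrow\rho_0$. Hence $\mathcal S$ has a component $(\rho_*,\rho_0)$, and $\zeta<0$ near $\rho_0$.

\emph{Step 3. $\zeta$ is positive somewhere in $(\rho_*,\rho_0)$.} Suppose that $\zeta\le0$ on this interval. Then $x(t_2)<d$, $w(t_2)=0$ and $Y(t_2)\le\max\Gamma$, whereas $Y(t_1)>x_*(d-x_*)$. As $\dot Y\ge c_*Y$, it follows successively that $t_2-t_1$, $w(t_1)$ and $y(t_1)$ are bounded independently of $\rho$.

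For $t\le t_1$ we have $\dot y\ge c_*y$ and $\dot x\le-(d-x_*)x+y$. Thus
\[
x(t)\le y(t)/(d-x_*)\le Ce^{-c_*(t_1-t)}.
\]
Since $w(t_1)=(s+1)\int_{t_0}^{t_1}(x_*-x)\,dt$, we conclude that $t_1-t_0$ is bounded. Next, $\rho^2\ge y(t_0)\ge e^{-2(t_1-t_0)}y(t_1)\ge c$, so $\rho_*>0$. Continuous dependence and the bound on $t_1-t_0$ now give $\rho_*\in\mathcal S$. This contradicts the openness of $\mathcal S$.

\emph{Step 4. Choice of the constants.} Take a compact interval $J\subset(\rho_*,\rho_0)$ with $\zeta>0$ at its left end and $\zeta<0$ at its right end. Let $J_0$ be the zero set of $\zeta$ in $J$. For $\rho\in J_0$ we have $w(t_2)=0$, and the orbit follows $\Gamma$ from $\rho'=e^{t_2}$ on. By compactness there is $A\ge4$ with $5\theta/A\le Q_\rho\le A\theta/5$ on $[0,\infty)$ for all $\rho\in J_0$.

Choose $L\ge2$ so large that $J\subset[1/L,L/2]$, $L^2\ge A^{s+1}$ and
\[
A^{s-1}(2L)^{2-d(s-1)}<\Gamma(\sigma),
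\]
and that $\rho'<L$ and $x>\sigma$ at $\xi=2L$ for all $\rho\in J_0$. If $\eps>0$ is small, then for all $\rho\in J$ with $|\zeta(\rho)|\le\eps$ we still have (a), (b), $x_*<x<d$ on $[\rho',2L]$, and $x>\sigma$ at $2L$. Choose $\rho_-<\rho_+$ in $J$ with $\zeta(\rho_\pm)=\mp\eps$ and $|\zeta|\le\eps$ between them.

Orbits of the planar system do not cross $\Gamma$, so at $\xi=2L$ the sign of $y-\Gamma(x)$ is that of $\zeta(\rho)$. The function $U$ in (c) has $y<\Gamma(\sigma)$ on $[2L,\infty)$. Its orbit thus lies on the decreasing part of $\Gamma$, and at $2L$ it has the same value of $y$ as $Q_\rho$. Comparing the values of $x$ gives (c).
\end{proof}

\section{Properties of the approximate solutions}

In this section $p$ ranges in a compact subset of $[\pl,2)$. The constants $q$, $\lambda$, $A\ge4$ and $L\ge2$ are fixed, with $L^2\ge A^{s+1}$, and $\Lambda$ is a large parameter. Let $\mathcal F$ be the set of $1$-Lipschitz functions $f:[0,\infty)\to[0,1]$. It is convex and compact for locally uniform convergence.

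A \emph{configuration} consists of a function $f\in\mathcal F$, integers $m\ge1$ and $k_1,\dots,k_m\ge0$, and numbers
\[
R_1\ge\Lambda,\qquad R_{i+1}\ge\Lambda R_i,\qquad 1/L\le\xi_{i1}\le\dots\le\xi_{ik_i}\le L.
\]
Its \emph{nodes} are the radii $r_{ij}=R_i\xi_{ij}$. The constants $C,c$, and the terms $o(1)$ as $\Lambda\to\infty$, are uniform over all configurations, and in particular in $m$.

Put
\[
b_i=2LR_i,\qquad a_{i+1}=R_i^{1-\sigma/d}R_{i+1}^{\sigma/d},
\]
with $a_1=b_0=0$ and $a_{m+1}=b_{m+1}=R_{m+1}=\infty$. Then $a_i/R_i\to0$ and $a_{i+1}/R_i\to\infty$. Define a continuous nonincreasing function by $\Theta(r)=R_i^{-\sigma}\theta(r/R_i)$ on $[a_i,a_{i+1})$. For $b_{i-1}<r<b_i$ and $1\le i\le m+1$ set
\[
W(r)=R_i^{-\sigma}-\frac1d\int_{a_i}^rt\min\{f(t),4(A\Theta(t))^s\}\,dt.
\]
Finally set
\[
V^\sharp(r)=\frac d{r^d}\int_0^rt^{d-1}W(t)\,dt,\qquad V=\max\{\Theta/A,\min\{V^\sharp,A\Theta\}\}.
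\]
Thus $W=V^\sharp+r(V^\sharp)'/d$, and $-\Delta V^\sharp=\min\{f,4(A\Theta)^s\}$ for $r\ne b_i$. The number
\[
M_i=W(b_i+)-W(b_i-)
\]
is a positive multiple of the jump of $(V^\sharp)'$ at $b_i$.

\begin{lemma}\label{pot}
Let $\Lambda$ be large. Then $|V^\sharp|+|W|\le C\Theta$, and $|V'|\le CV/(r+R_1)$ a.e. Moreover, $V=V^\sharp$ on $[0,R_1/L]$. The same holds on $[b_i,R_{i+1}/L)$ provided that $3/A\le V^\sharp(b_i)/\Theta(b_i)\le A/3$.
\end{lemma}

\begin{proof}
Let $b_{i-1}<r<b_i$. Terms containing $R_0$ or $R_{m+1}$ are to be omitted. Since $ds-2\ge d+2$,
\begin{equation}\label{West}
|W-R_i^{-\sigma}|\le\frac{2A^s}d\Big(R_{i-1}^{-\sigma}(R_{i-1}/r)^{d+2}+R_i^{-\sigma}(r/R_i)^2\Big).
\end{equation}
Integrating from $b_{i-1}$, and using $b_{i-1}^dR_i^{-\sigma}=o(1)R_{i-1}^{d-\sigma}$, we obtain
\begin{equation}\label{Vest}
\begin{gathered}
V^\sharp=\kappa_1R_{i-1}^{d-\sigma}r^{-d}+\kappa_2R_i^{-\sigma},\\
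\Big|\kappa_1-\frac{V^\sharp(b_{i-1})}{\Theta(b_{i-1})}\Big|\le\frac{A^s}{L^2}\le\frac1A,\qquad|\kappa_2-1|\le A^s\frac{r^2}{R_i^2}.
\end{gathered}
\end{equation}
The numbers $T_i=|V^\sharp(b_i)|/\Theta(b_i)$ therefore satisfy $T_i\le\Lambda^{\sigma-d}(T_{i-1}+1)+C$, so they are bounded. This proves the first estimate. The second follows from $r(V^\sharp)'=d(W-V^\sharp)$, together with \eqref{West} and \eqref{Vest} for $i=1$.

For $r\le R_i/L$ we have $|\kappa_2-1|\le1/4$, and $\Theta$ is the larger of $R_{i-1}^{d-\sigma}r^{-d}$ and $R_i^{-\sigma}$. If also $2/A\le\kappa_1\le A/3+1/4$, then $\Theta/A<V^\sharp<A\Theta$. This gives the remaining assertions.
\end{proof}

The nodes cut $\R^N$ into a ball, some annuli and an exterior domain, which we call \emph{pieces}. An annulus is empty when two nodes coincide. On each nonempty piece consider
\begin{equation}\label{piece}
-\Delta u+u=Z(r,u)u,\qquad Z(r,u)=Vu^{p-2}+\lambda\min\{u,2V^{1/(2-p)}\}^{q-2},
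\end{equation}
with $u>0$ inside and $u=0$ on the boundary. The uniqueness argument in the next lemma is the usual one for sublinear equations, cf.\ \cite{BO}.

\begin{lemma}\label{sub}
For large $\Lambda$, problem \eqref{piece} has exactly one bounded radial solution, and
\begin{equation}\label{ubd}
u\le(1+o(1))V^{1/(2-p)},\qquad|u'|\le CV^{1/(2-p)}.
\end{equation}
For fixed $m$ and $k_i$, the solution (in the locally uniform topology) and its boundary slopes depend continuously on the configuration. Here an empty piece is given the slope $0$.
\end{lemma}

\begin{proof}
Since $\sup V=o(1)$, the function $Z$ is strictly decreasing in $u$, and its second term is $o(1)$. The constant $1$ is a supersolution. Small multiples of the first Dirichlet eigenfunction of a bounded radial subdomain are subsolutions. Hence a solution exists.

Let $u$ be a bounded solution and $\eta_0=V^{1/(2-p)}$. Then $|\nabla\log\eta_0|\le\kappa:=C/R_1$. Fix a point $z_0$ and let $\chi(z)=\exp(\kappa\sqrt{1+|z-z_0|^2})$. At a maximum point $z_1$ of $u/\chi$ we have $\Delta u/u\le\Delta\chi/\chi=o(1)$, so $Vu^{p-2}\ge1-o(1)$ there. Thus
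\[
u(z_1)\le(1+o(1))\eta_0(z_1)\le(1+o(1))\eta_0(z_0)\chi(z_1),
\]
and the first bound follows at $z_0$. Now $|\Delta u|\le C\eta_0$, and the mean value theorem gives $|u'|\le C\eta_0\min\{1,\ell\}$, where $\ell$ is the width of the piece. In particular $u,u'=O(r^{-N})$ at infinity.

Suppose that two solutions satisfy $u_1>u_2$ on a maximal interval. Then $r^{N-1}(u_1'u_2-u_1u_2')$ is strictly increasing there. It is nonnegative at the left end and nonpositive at the right end, which is absurd.

Continuity follows from compactness and uniqueness, once we know that limits are positive. As $Z\to\infty$ for $u\to0$, Sturm comparison prevents a sequence of positive solutions from tending to zero on an interval. The strong maximum principle then applies.
\end{proof}

From now on $u$ denotes the function obtained by giving alternating signs to the successive pieces, with $u(0)>0$. By \eqref{ubd}, $|u|^p\in\mathcal F$. Let $F_{ij}$ be the absolute slope at $r_{ij}$ of the piece following this node, minus that of the piece preceding it. The slopes of nonempty pieces are nonzero by Hopf's lemma.

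\begin{lemma}\label{fix}
Fix $m$ and $k_i$. Let $\mathcal C$ be a compact convex set of admissible vectors $z=(R_i,\xi_{ij})$, and let $X$ be a continuous vector field on $\mathcal F\times\mathcal C$ with values in the space of such vectors. Then there is a configuration $(f,z)$ with
\[
f=|u|^p,\qquad X\cdot(z'-z)\le0\quad\text{for all }z'\in\mathcal C.
\]
\end{lemma}

\begin{proof}
Apply the Schauder--Tychonoff theorem to $(f,z)\mapsto(|u|^p,\Pi(z+X))$, where $\Pi$ is the nearest point projection onto $\mathcal C$.
\end{proof}

Call a configuration \emph{regular} if $f=|u|^p$, its nodes are distinct, and for each $i$ there is $\rho_i\in[1/L,L/2]$ such that $\xi_{ij}\ge\rho_i$ for all $j$ and $F_{ij}=0$ whenever $\rho_i<\xi_{ij}<L$.

By \eqref{ubd}, the truncations in $W$ and $Z$ are then inactive. If in addition
\begin{equation}\label{goal}
F_{ij}=0,\qquad M_i=0\quad\text{for all }i,j,\qquad V=V^\sharp,
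\end{equation}
then $-\Delta V=|u|^p$ in $\R^N$ and $V\to0$ at infinity. In that case $V=I_2\ast|u|^p$, and $u$ is a $(k_1+\dots+k_m)$-node solution of \eqref{eq}.

To study limits, let $\eta$ be the small positive root of $V=\eta^{2-p}-\lambda\eta^{q-p}$. Put $v=u/\eta$ and $\nu=\lambda\eta^{q-2}$. By the implicit function theorem,
\[
\eta=(1+o(1))V^{\frac1{2-p}},\qquad\frac{\eta'}\eta=\frac{1+o(1)}{2-p}\,\frac{V'}V,\qquad\nu=o(1),\qquad\nu'=o(1/r).
\]
Also $\log\eta$ has bounded second derivative as a function of $\log V$. On each piece,
\begin{equation}\label{norm}
-\Delta u=\eta g_\nu(v),\qquad g_\nu(v)=(1-\nu)|v|^{p-2}v+\nu|v|^{q-2}v-v.
\end{equation}
Let $\Phi_\nu(v)=\int_0^vg_\nu$ and $\pi=u'/\eta$. The energy $\mathcal H=\frac12\pi^2+\Phi_\nu(v)$ satisfies
\begin{equation}\label{energy}
\mathcal H'=-\Big(\frac{N-1}r+\frac{\eta'}\eta\Big)\pi^2-\frac{\eta'}\eta\,vg_\nu(v)+\nu'\partial_\nu\Phi_\nu(v).
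\end{equation}
Since $|v|\le1+o(1)$, we have $\Phi_\nu(v)\asymp|v|^p$. Hence $|\mathcal H'|\le C\mathcal H/r$.

Consider a sequence of regular configurations with $\Lambda_n\to\infty$ and $p_n\to p$, and choose an index $i=i_n$ in each. We mostly omit $n$, write $R=R_i$, and assume $\rho_i\to\rho$. Put
\[
U_n(\xi)=R^\sigma V^\sharp(R\xi),\qquad H_n(\xi)=\mathcal H(R\xi).
\]
By Lemma \ref{pot}, $U_n$ is bounded in $C^2$ on compact subsets of $(0,2L]$ and of $[2L,\infty)$. The functions $H_n$ are locally bounded and uniformly Lipschitz, apart from possible jumps at $\rho_i$ and $L$. Along a subsequence, $U_n\to U$ in $C^1$ on these compact sets, and $H_n\to H$ locally uniformly off $\{\rho,L\}$. The one-sided values of $H_n$ at $\rho_i$ and $L$ converge to those of $H$. Let $\bar U=\max\{\theta/A,\min\{U,A\theta\}\}$, and let $\omega=\xi^{N-1}U^{s+1}$ where $U>0$.

\begin{lemma}\label{lim}
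(i) $U=1+O(\xi^2)$ at the origin, and $0\le H\le H_*$. Outside $[\rho,L]$ we have $H=H_*$, and $|v(R\xi)|\to1$ locally uniformly.

(ii) $-\Delta U=\bar U^sP(H)$ for $\xi\ne2L$.

(iii) $H'=-(\omega'/\omega)K(H)$ on each subinterval of $(\rho,L)$ where $\theta/A<U<A\theta$.

(iv) If $H\not\equiv H_*$, then $\liminf k_i/R_i>0$. If $H(\rho+)>0$, then $\limsup k_i/R_i<\infty$.
\end{lemma}

\begin{proof}
The behaviour of $U$ at the origin follows from \eqref{Vest}. Let $r_n/R\to\xi\in(0,\infty)\setminus\{\rho,L\}$. Along subsequences, $u(r_n+\cdot)/\eta(r_n)$ converges in $C^1_{\rm loc}(\R)$ to a solution of \eqref{osc} with $|v|\le1$ and energy $H(\xi)$. Boundedness forces $H(\xi)\le H_*$.

If the distance from $r_n$ to the nodes tends to infinity, this limit has a fixed sign, and it is nonzero by Sturm comparison. Its absolute value is bounded and concave, hence constant, hence equal to $1$. This proves (i). It also shows that the gaps between nodes are bounded on compact intervals where $H<H_*$, which is the first part of (iv).

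If $H(\rho+)>0$, Gronwall's inequality gives $H_n\ge c$ on $(\rho_i,L)$. Then $|\pi|\ge c$ at the nodes, while $|u''|\le C\eta$. So the gaps are bounded below, which completes (iv).

For $0<H<H_*$ the limit above is the periodic solution of energy $H$. For $H=H_*$ it is $\pm1$ or a heteroclinic solution, and for $H=0$ it is $0$. In each case the means of $v'^2$, $vg(v)$ and $|v|^p$ over intervals of length $\ell$ tend to $K(H)$, $K(H)$ and $P(H)$ as $\ell\to\infty$, uniformly in the position of the interval. Average over intervals of length $\ell$, and let first $n$ and then $\ell$ tend to infinity. Dominated convergence gives
\[
\pi^2\rightharpoonup K(H),\qquad vg_\nu(v)\rightharpoonup K(H),\qquad|v|^p\rightharpoonup P(H)
\]
weakly, as functions of $\xi$. Now (ii) follows from $-\Delta V^\sharp=\eta^p|v|^p$, and (iii) from \eqref{energy}.
\end{proof}

The equation in (iii) always admits the solution $H\equiv H_*$. The next lemma excludes it next to an extreme node.

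\begin{lemma}\label{dep}
Suppose that $\xi_{i1}=\rho_i$ and $F_{i1}\le0$ along the sequence, and that $\theta/A<U<A\theta$ and $\omega'>0$ at $\rho$. Then $H<H_*$ on some interval $(\rho,\rho+\ell)$.

Similarly, suppose that $\xi_{ik_i}=L$ and $F_{ik_i}\ge0$, and that $\theta/A<U<A\theta$ and $\omega'<0$ at $L$. Then $H<H_*$ on some interval $(L-\ell,L)$.
\end{lemma}

\begin{proof}
We prove the first assertion. The second follows by reversing the direction of $r$. Put $\eps=1/R$ and work in $|r/R-\rho|\le\ell$, with $\ell$ small. There $V=V^\sharp$ and $\Delta\eta/\eta=O(\eps^2)$. For $r\ne r_{i1}$, \eqref{norm} becomes
\[
v''+\mu v'+g_\nu(v)=O(\eps^2),\qquad\mu=\frac{N-1}r+2\frac{\eta'}\eta\asymp\eps.
\]
Let $G=\Phi_\nu(1)-\Phi_\nu(v)$ and $e=G-\frac12v'^2$, so that $e(R\xi)\to H_*-H(\xi)$. We have $G\asymp(1-|v|)^2$ and $\partial_\nu G=O(G)$. Hence
\[
e'=\mu v'^2+O(\eps^2)|v'|+o(\eps)G\ge c\eps v'^2-C\eps^3-o(\eps)|e|.
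\]
At $r_{i1}$ the jump of $e$ is nonnegative, since $F_{i1}\le0$. By Gronwall's inequality, for $r'<r''$,
\begin{equation}\label{mono}
e(r'')\ge(1+o(1))e(r')+c\eps\int_{r'}^{r''}v'^2-C\eps^2.
\end{equation}

The mean value theorem gives $r'$ with $\rho-\ell\le r'/R\le\rho-\ell/2$ and $|v'(r')|\le C\eps$. Thus $e(r')\ge-C\eps^2$. Moreover $|v'(r_{i1}-)|\to\sqrt{2H_*}$ and $v''$ is bounded, so $\int_{r'}^{r_{i1}}v'^2\ge c$. By \eqref{mono}, $e\ge c\eps$ to the right of $r_{i1}$. In particular $G>0$ and $|v|<1$ there.

Suppose that $H(\xi_1)=H_*$ for some $\xi_1\in(\rho,\rho+\ell)$. By \eqref{mono}, $e\to0$ uniformly on $(r_{i1},R\xi_1)$. On this interval
\[
\sqrt e\le\sqrt G\le C\big(v'^2+vg_\nu(v)\big).
\]
Indeed, $v'^2=2(G-e)\ge c$ if $|v|\le\frac12$, and $vg_\nu(v)\ge c(1-|v|)$ otherwise.

Let $\tilde e=e-c_1\eps vv'$, with $c_1>0$ so small that $e/2\le\tilde e\le2e$. Since $(vv')'=v'^2-vg_\nu(v)+O(\eps)$ and $\sqrt e\ge c\sqrt\eps$, we obtain, decreasing $c_1$ if necessary,
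\[
\tilde e'\ge c_1\eps\big(v'^2+vg_\nu(v)\big)-C\eps^2-o(\eps)e\ge c\eps\sqrt{\tilde e}.
\]
Integration gives $\sqrt{\tilde e(R\xi_1)}\ge c(\xi_1-\rho_i)$. This contradicts $e(R\xi_1)\to0$.
\end{proof}

\section{Proofs of the main results}

\textbf{Proof of Theorem \ref{t1}.} Take $A,L,\rho_\pm$ from Lemma \ref{prof}. Let $k_1\ge\Lambda^3$ and $k_{i+1}\ge\Lambda^3k_i$. Apply Lemma \ref{fix} to the set $\mathcal C$ defined by
\[
k_i/\Lambda\le R_i\le\Lambda k_i,\qquad\rho_-\le\xi_{i1}\le\rho_+,\qquad\xi_{i1}\le\dots\le\xi_{ik_i}\le L.
\]
The components of $X$ are $-F_{i1}$ along $R_i$, $M_i$ along $\xi_{i1}$, and $F_{ij}$ along $\xi_{ij}$ for $j\ge2$.

The nodes of the resulting configuration are distinct. Indeed, in a maximal group of two or more coincident nodes, the last has $F_{ij}>0$ and the first has $F_{ij}<0$. If the group lies below $L$, moving the last node to the right contradicts Lemma \ref{fix}. If it lies at $L$, moving the first node to the left does.

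Varying one coordinate at a time, we see that the configuration is regular with $\rho_i=\xi_{i1}$, and that
\begin{gather}
F_{i1}>0\Rightarrow R_i=k_i/\Lambda,\qquad F_{i1}<0\Rightarrow R_i=\Lambda k_i,\label{c1}\\
j\ge2,\ F_{ij}\ne0\ \Rightarrow\ j=k_i,\ \xi_{ij}=L,\ F_{ij}>0,\label{c2}\\
M_i<0\Rightarrow\rho_i=\rho_-,\qquad M_i>0\Rightarrow\rho_i=\rho_+.\label{c3}
\end{gather}

We claim that, if $\Lambda$ is large, then for all $m$, all such $k_1,\dots,k_m$ and every $i$,
\begin{equation}\label{claim}
F_{ij}=0\ \text{ for all }j,\qquad M_i=0,\qquad\tfrac3A\Theta\le V^\sharp\le\tfrac A3\Theta\ \text{ on }[R_i/L,b_i].
\end{equation}
It suffices to show that any sequence of these configurations, with $\Lambda_n\to\infty$ and any indices $i_n$, has a subsequence satisfying \eqref{claim}. Pass to the limit as in Lemma \ref{lim}. We may assume that the signs of $F_{i1}$, $F_{ik_i}$ and $M_i$ are independent of $n$.

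\emph{Step 1. The first node.} On $(0,\rho)$ we have $-\Delta U=\bar U^s$ and $U=1+O(\xi^2)$. By Lemma \ref{prof}(a), $Q$ solves the same regular initial value problem, so $U=Q$ on $[0,\rho]$. In particular $\theta/A<U<A\theta$ and $\omega'>0$ at $\rho$.

If $F_{i1}>0$, then $H(\rho+)\ge H(\rho-)=H_*$, and $k_i/R_i$ is bounded by Lemma \ref{lim}(iv). If $F_{i1}<0$, then $k_i/R_i\ge c$ by Lemmas \ref{dep} and \ref{lim}(iv). Both conclusions contradict \eqref{c1}. Hence $F_{i1}=0$ and $H(\rho+)=H_*$. By Gronwall's inequality, $H>0$ on $(\rho,L)$.

\emph{Step 2. The profile.} Let $\xi_*\in[\rho,L]$ be maximal such that, on $[\rho,\xi_*]$,
\begin{equation}\label{ident}
U=Q_\rho,\qquad S(H)=S(H_*)\min\{1,\omega(\rho)/\omega\}.
\end{equation}
Suppose that $\xi_*<L$. By Lemma \ref{prof}(a), Lemma \ref{lim}(iii) applies near $\xi_*$.

If $\xi_*<\rho'$, then $H<H_*$ on a right neighbourhood of $\xi_*$. This follows from Lemma \ref{dep} when $\xi_*=\rho$, and from \eqref{ident} otherwise. Since $K=S/S'$, the product $\omega S(H)$ is constant on that neighbourhood.

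If $\xi_*\ge\rho'$, then $H(\xi_*)=H_*$ and $\omega'(\xi_*)<0$. So $H'\ge0$, and $H=H_*$ on a right neighbourhood.

In both cases the second identity in \eqref{ident} extends beyond $\xi_*$. Then $P(H)=h(w)$ and $U$ solves \eqref{av}, so the first identity extends by uniqueness. Thus $\xi_*=L$. Since $H=H_*$ on $(L,\infty)$, we conclude that $U=Q_\rho$ on $[0,2L]$ and $H=H_*$ on $(\rho',L)$. Lemma \ref{prof}(a) now gives the last assertion of \eqref{claim}.

\emph{Step 3. The other nodes.} If $F_{ij}\ne0$ for some $j\ge2$, then \eqref{c2} and Lemma \ref{dep} give $H<H_*$ immediately to the left of $L$. This contradicts Step 2.

\emph{Step 4. The potential.} By Step 2 and Lemma \ref{pot}, $U=\bar U$ on $[2L,\infty)$. So $U$ solves \eqref{LE} there, with $0<U\le A\theta$.

If $M_i<0$, then $\rho=\rho_-$ by \eqref{c3}, while $U'(2L+)\le Q_\rho'(2L)$. This contradicts Lemma \ref{prof}(c). The case $M_i>0$ is symmetric, and \eqref{claim} is proved.

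\smallskip
Fix a large $\Lambda$. By \eqref{claim} and Lemma \ref{pot}, \eqref{goal} holds. This proves the first statement of the theorem, with $C=L\Lambda$ and any integer $B>C^4$.

Consecutive zeros in the same interval $[k_i/C,Ck_i]$ have ratio at most $C^2$. Zeros in different intervals have ratio at least $B/C^2>C^2$. Hence the solution determines $(k_1,\dots,k_m)$.

Let $D=2B$. Given a large $k$, choose $m$ with $2D^m\le k<2D^{m+1}$. Take any integers $k_i\in(D^i,2D^i]$ for $i<m$, and put $k_m=k-\sum_{i<m}k_i\ge D^m$. Every such choice is admissible. Therefore $\mathcal N_k\ge D^{m(m-1)/2}\ge k^{c\log k}$. \qed

\medskip
For Theorems \ref{t2} and \ref{t3} the nodes are sparse, and a Poho\v{z}aev identity determines the sign of $M_i$. At $p=\pl$ we have $Q=(1+\xi^2/(Nd))^{-d/2}$, and along $Q$ the function $x$ increases from $0$ to $d$. For this exponent fix $A\ge4$ with $4\theta/A\le Q\le A\theta/4$. Then fix $L\ge2$ with $L^2>A^{s+1}$ and
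\[
x(1/L)<x_*<d/2<x(L).
\]

Consider a sequence of exponents $p=\pl+\delta$ with $0\le\delta\to0$, where either $\lambda=0$, or $\delta=0$ and $\lambda>0$. Put $\gamma=N(q-2)/2$. Let $m\in\{1,2\}$, and let integers $k_i\ge0$ and intervals $[R_i^-,R_i^+]$ be given along the sequence, with
\[
R_1^-\to\infty,\qquad k_i/R_i^-\to0,\qquad R_2^-/R_1^+\to\infty\ \text{ if }m=2.
\]
Apply Lemma \ref{fix} with $R_i\in[R_i^-,R_i^+]$ and with the $\xi_{ij}$ ordered in $[1/L,L]$. The components of $X$ are now $M_i$ along $R_i$ and $F_{ij}$ along $\xi_{ij}$. Then
\begin{equation}\label{c4}
M_i<0\Rightarrow R_i=R_i^-,\qquad M_i>0\Rightarrow R_i=R_i^+.
\end{equation}

\begin{lemma}\label{poh}
Eventually along the sequence, all $F_{ij}$ vanish, $V=V^\sharp$, and $M_i$ has the sign of
\begin{equation}\label{sign}
\kappa\Big(\frac{k_i}{R_i}+\frac1{R_i^2}\Big)-\kappa'\big(\delta+\lambda R_i^{-\gamma}\big)+\kappa''\tau_i,
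\end{equation}
where $\kappa,\kappa',\kappa''\asymp1$. Here $\tau_1=0$ if $m=1$, while for $m=2$
\[
\tau_1=(R_1/R_2)^\sigma,\qquad\tau_2=-(R_1/R_2)^{d-\sigma}.
\]
\end{lemma}

\begin{proof}
As before, the nodes are distinct and the configuration is regular, now with $\rho_i=1/L$. A nonzero $F_{ij}$ is either negative at $1/L$ or positive at $L$. Since $k_i/R_i\to0$, Lemma \ref{lim} shows that every limit has $H\equiv H_*$ and $U=Q$ on $[0,2L]$. Lemma \ref{dep} then gives $F_{ij}=0$, and Lemma \ref{pot} gives $V=V^\sharp$.

Define
\[
\mathcal P=r^N\Big(\frac{u'^2-u^2}2+\frac{V|u|^p}p+\frac{\lambda|u|^q}q\Big)+\frac N2r^{N-1}uu'+\frac{d^2}{2p}r^dW(W-V).
\]
This function vanishes at $0$ and at infinity. Its last term equals $\frac1{2p}r^{N-1}V'(rV'+dV)$, and the equations for $u$ and $V$ give
\[
\mathcal P'=r^{N-1}\Big(u'^2-\frac{N\delta}{2p}V|u|^p-\frac{\lambda\gamma}q|u|^q\Big)\qquad(r\ne b_i).
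\]
The jump of $\mathcal P$ at $b_i$ is $\frac{d^2}{2p}b_i^dM_i\big(W(b_i+)+W(b_i-)-V(b_i)\big)$. We have $W(b_i-)<V(b_i)/2$ because $x(2L)>d/2$. Also $W(b_i+)<V(b_i)/2$, by \eqref{West} and $V(b_i)\ge3\Theta(b_i)/A$. Therefore $M_i$ has the sign of
\begin{equation}\label{bal}
\int_{a_i}^{a_{i+1}}\mathcal P'\,dr+\mathcal P(a_i)-\mathcal P(a_{i+1}).
\end{equation}

Let $R=R_i$ and $\beta=d-2\sigma=N-\frac2{p-1}$. On $[a_i/2,2a_{i+1})$ we have
\[
\eta\asymp R^{-1/(p-1)}\theta(r/R)^{1/(2-p)}.
\]
By \eqref{ubd} and Lemma \ref{lim}(i),
\[
\int_{a_i}^{a_{i+1}}V|u|^pr^{N-1}dr\asymp R^\beta,\qquad\int_{a_i}^{a_{i+1}}|u|^qr^{N-1}dr\asymp R^{\beta-(q-2)/(p-1)},
\]
and $(q-2)/(p-1)=\gamma$ when $\delta=0$. We next show that
\begin{equation}\label{grad}
\int_{a_i}^{a_{i+1}}u'^2r^{N-1}dr\asymp k_iR^{\beta-1}+R^{\beta-2}.
\end{equation}

At each node $|u'|\ge c\eta$, because $H\equiv H_*$. Since $|u''|\le C\eta$, the nodes are uniformly separated, and each contributes at least $cR^{\beta-1}$. The function $R^{1/(p-1)}|u|$ has different limits at $\frac32LR$ and $2LR$. So the Cauchy--Schwarz inequality gives the lower bound $cR^{\beta-2}$.

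For the upper bound, take a cutoff $\chi_0$ equal to $1$ on $[a_i,a_{i+1})$ and supported in $[a_i/2,2a_{i+1}]$, with $|\chi_0'|\le C/r$. Let $\chi=\chi_0\min\{1,\operatorname{dist}(r,\text{nodes})\}$. Test the equation for $|u|$ with $\chi^2(|u|-\eta)$. Since $g_\nu(|v|)(|v|-1)\le0$, we get
\[
\int\chi^2u'^2r^{N-1}dr\le C\int\big(\chi^2\eta'^2+\chi'^2\eta^2\big)r^{N-1}dr\le C\big(k_iR^{\beta-1}+R^{\beta-2}\big).
\]
The unit neighbourhoods of the nodes contribute at most $Ck_iR^{\beta-1}$ by \eqref{ubd}. This proves \eqref{grad}.

Finally let $m=2$. We have $W(a_2)=R_2^{-\sigma}$, and \eqref{Vest} gives $V(a_2)-W(a_2)\asymp R_2^{-\sigma}$. The terms of $\mathcal P(a_2)$ containing $u$ are $O(a_2^NV(a_2)^{s+1})$. They are smaller than the last term by a factor $O(a_2^2/R_2^2)=o(1)$. Hence
\[
-\mathcal P(a_2)\asymp R_1^{d-\sigma}R_2^{-\sigma}=R_1^\beta\tau_1=-R_2^\beta\tau_2.
\]
Dividing \eqref{bal} by $R_i^\beta$ yields \eqref{sign}.
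\end{proof}

By \eqref{c4}, we obtain \eqref{goal} as soon as \eqref{sign} is positive for $R_i=R_i^-$ and negative for $R_i=R_i^+$.

\medskip
\textbf{Proof of Theorem \ref{t2}.} It is enough to find two solutions eventually along any sequence with $\delta\downarrow0$ and arbitrary $k\ge1$. Put $\ell=|\log\delta|$.

First take $m=1$, $k_1=k$ and $R_1^\pm=\ell^{\pm1}k/\delta$. The quantity $k_1/R_1+R_1^{-2}$ is at least $\ell\delta$ at $R_1^-$, and it is $o(\delta)$ at $R_1^+$. So \eqref{sign} has the required signs, and we obtain a $k$-node solution.

Next take $m=2$ and
\[
k_1=0,\quad R_1^\pm=\ell^{\pm1}\delta^{-1/2},\qquad k_2=k,\quad R_2^\pm=\ell^{\pm1}k/\delta.
\]
Then $R_1/R_2\le\ell^2\delta^{1/2}$. Both $\sigma$ and $d-\sigma$ tend to $d/2\ge5/2$, so $\tau_1,\tau_2=o(\delta)$. Again $k_i/R_i+R_i^{-2}$ is at least $\ell\delta$ at $R_i^-$ and is $o(\delta)$ at $R_i^+$. This gives another $k$-node solution.

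In both cases $(I_2\ast|u|^p)(0)=R_1^{-\sigma}$. The two ranges of $R_1$ are disjoint, so the solutions are different. \qed

\medskip
\textbf{Proof of Theorem \ref{t3}.} Now $\delta=0$, $0<\gamma<1$ and $\sigma=d-\sigma\ge\frac12$. Put
\[
E=\frac2{1-\gamma},\qquad\eps=\min\Big\{\frac\gamma2,\frac18\Big\},\qquad c=\frac1{5E}.
\]
Let $k\to\infty$, and let $k_1$ be any integer in $[k^c/2,k^c]$. Take $m=2$, $k_2=k-k_1$, $R_i^-=k_i^{1+\eps}$ and $R_i^+=k_i^E$. Then $R_1\le k^{1/5}$ and $R_2\ge k/2$, so $|\tau_i|\le Ck^{-2/5}$.

At $R_i=R_i^-$, the term $k_i/R_i=k_i^{-\eps}$ dominates both $R_i^{-\gamma}$ and $|\tau_i|$. So \eqref{sign} is positive. At $R_i=R_i^+$ we have
\[
k_i/R_i+R_i^{-2}\le2R_i^{-(1+\gamma)/2}=o(R_i^{-\gamma}).
\]
Since also $\tau_1=o(R_1^{-\gamma})$ and $\tau_2<0$, \eqref{sign} is negative.

Thus, for all large $k$, each choice of $k_1$ gives a $k$-node solution with exactly $k_1$ zeros in $(0,Lk^{1/5}]$. Consequently $\mathcal N_k\ge k^c/2-1\ge k^{c/2}$ for large $k$. \qed

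\begin{thebibliography}{99}

\bibitem{BL} H. Berestycki, P.L. Lions, Nonlinear scalar field equations, II. Existence of infinitely many solutions, Arch. Ration. Mech. Anal., 82 (1983), 347--375.

\bibitem{BO} H. Brezis, L. Oswald, Remarks on sublinear elliptic equations, Nonlinear Anal., 10 (1986), 55--64.

\bibitem{CSV} P. Choquard, J. Stubbe, M. Vuffray, Stationary solutions of the Schr\"odinger--Newton model---an ODE approach, Differential Integral Equations, 21 (2008), 665--679.

\bibitem{CGT} S. Cingolani, M. Gallo, K. Tanaka, Multiple solutions for the nonlinear Choquard equation with even or odd nonlinearities, Calc. Var. PDE, 61 (2022), 68.

\bibitem{FLZ} S. Fan, G.-D. Li, J. Zhang, Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation, arXiv:2611.02980.

\bibitem{FMT} P. Felmer, S. Mart\'inez, K. Tanaka, On the number of positive solutions of singularly perturbed 1D nonlinear Schr\"odinger equations, J. Eur. Math. Soc., 8 (2006), 253--268.

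\bibitem{GVS} M. Ghimenti, J. Van Schaftingen, Nodal solutions for the Choquard equation, J. Funct. Anal., 271 (2016), 107--135.

\bibitem{HYY} Z. Huang, J. Yang, W. Yu, Multiple nodal solutions of nonlinear Choquard equations, arXiv:1704.04321.

\bibitem{Kw} M.K. Kwong, Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$, Arch. Ration. Mech. Anal., 105 (1989), 243--266.

\bibitem{LM} X. Li, S. Ma, Choquard equations with critical nonlinearities, Commun. Contemp. Math., 22 (2020), 1950023.

\bibitem{Lieb} E.H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, Stud. Appl. Math., 57 (1977), 93--105.

\bibitem{Ma} S. Ma, Uniqueness and classification of positive solutions to Choquard equations, arXiv:2612.45646.

\bibitem{MVS} V. Moroz, J. Van Schaftingen, Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics, J. Funct. Anal., 265 (2013), 153--184.

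\bibitem{NT} K. Nakashima, K. Tanaka, Clustering layers and boundary layers in spatially inhomogeneous phase transition problems, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire, 20 (2003), 107--143.

\bibitem{Ne} Z. Nehari, Characteristic values associated with a class of nonlinear second-order differential equations, Acta Math., 105 (1961), 141--175.

\bibitem{T} M. Tang, Uniqueness of bound states to $\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$, arXiv:2409.06915.

\bibitem{TM} P. Tod, I.M. Moroz, An analytical approach to the Schr\"odinger--Newton equations, Nonlinearity, 12 (1999), 201--216.

\bibitem{VSX} J. Van Schaftingen, J. Xia, Groundstates for a local nonlinear perturbation of the Choquard equations with lower critical exponent, arXiv:1710.03973.

\bibitem{XZZ} J. Xia, C. Zhang, X. Zhang, Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy, arXiv:2611.05138.

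\end{thebibliography}

\end{document}
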